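\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Hk}{\mathcal H}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\co}{\operatorname{co}}

\title{Integral Schur Duality of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

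\begin{document}

\begin{abstract}
Bao, Kujawa, Li and Wang realized geometrically a double centralizer property, over $\Q(v)$, between certain coideal algebras and the Hecke algebra of type $B$. We prove that this duality holds over every commutative ring, in all ranks, for all invertible values of the two Hecke parameters, and for every Satake diagram of type AIII. The centralizer of the coideal algebra has a basis indexed by pattern-avoiding signed permutations, and the annihilator of the tensor space has explicit generators. The duality of type $D$ over every ring is deduced. We also prove a double centralizer theorem, over every ring, for affine Hecke algebras of all types.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The Schur--Jimbo duality \cite{Ji} states that quantum $\mathfrak{gl}_N$ and the Hecke algebra of type $A$ centralize each other on a tensor space. Du, Parshall and Scott \cite{DPS} showed that it survives every specialization, and H\"arterich \cite{Ha} determined the kernel of the Hecke action.

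In type $B/C$ the quantum group is replaced by a coideal subalgebra \cite{BW}; the corresponding Schur algebras go back to Green \cite{Gr}. Bao, Kujawa, Li and Wang \cite{BKLW} realized this duality by convolution on isotropic flags. Their algebras $\mathbf K^\jmath$, $\mathbf K^\imath$ and their bimodules are defined over $\Z[v,v^{-1}]$, and there the two algebras map onto the centralizers of the Hecke algebra (see also \cite{DW}). The double centralizer theorem \cite[\S4.7, \S A.5]{BKLW}, however, is a statement over $\Q(v)$. Its extensions to two parameters \cite{BWW} and to Satake diagrams with black nodes \cite{SW} are also over fields of rational functions. This leaves two questions.

\smallskip
(Q1). Does the Hecke algebra map onto the centralizer of the coideal algebra over every ring and in every rank?

\smallskip
(Q2). What is the kernel of this map?
\smallskip

The answer to (Q1) is formal when the regular module is a summand of the tensor space, which requires the rank to be at least the tensor degree $d$. Lai, Nakano and Xiang \cite{LNX} reduce the Schur algebras to type $A$ when $\prod_{|i|<d}(p^{-2}+q^{2i})$ is invertible, $p$ and $q$ being the Hecke parameters. Without this condition the Schur algebras need not be quasi-hereditary, so the tilting theory used in \cite{DPS} is unavailable.

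\subsection{}
We answer both questions, with no hypothesis on the ring, the parameters or the rank. Let $r,m\ge0$, $N=2r+m\ge1$ and $d\ge1$. Let $R$ be a commutative ring with units $p,q$. The Hecke algebra $\Hk_R$ of type $B_d$ acts on $\T_R=(R^N)^{\otimes d}$. So does an algebra $\Sc_R$ generated by divided powers from the coideal algebra which quantizes $\mathfrak{gl}_{r+m}\oplus\mathfrak{gl}_r$; see Section~\ref{sec:tensor}. The setting of \cite{BKLW} is $m\le1$ and $p=q$.

View the Weyl group $W_d$ of type $B_d$ as a group of permutations of $\{\pm1,\dots,\pm d\}$. A \emph{chain} of $w\in W_d$ is a subset on which $w$ is decreasing. We call $w$ \emph{admissible} if
\begin{itemize}
\item[(A1)] every chain has at most $N$ elements;
\item[(A2)] every chain contained in $\{x>0\mid w(x)<0\}$ has at most $r$ elements.
\end{itemize}
For $m\le1$, (A2) follows from (A1).

\begin{mainthm}[Theorems \ref{thm:ann} and \ref{thm:main}]
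The algebra $\Sc_R$ and the image of $\Hk_R$ are the centralizers of each other in $\End_R(\T_R)$. The elements $H_w$, for $w$ admissible, form an $R$-basis of $\End_{\Sc_R}(\T_R)$. The annihilator of $\T_R$ in $\Hk_R$ is generated by the explicit elements $\rho_0,\dots,\rho_{r+1}$ of \S\ref{sec:rho}.
\end{mainthm}

\subsection{}
Here is an outline of the paper.

In Section~\ref{sec:ann} we determine the image of the Hecke algebra. A coloring of admissible elements shows that they act independently, and every other element of $W_d$ is the leading term of a relation.

In Section~\ref{sec:dc} we bound the centralizer of $\Sc_R$ from above. Passing to top-degree components turns the coideal algebra into an algebra containing the negative half of the quantum group. A Weyl filtration then gives a bound which is the same for all fields, and which is attained.

In Section~\ref{sec:D} we use the explicit kernel to prove the duality of type $D$ over every ring (Theorem~\ref{thm:D}).

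Section~\ref{sec:affine} is independent of the others. It proves a double centralizer theorem for affine Hecke algebras of all types over every ring (Theorem~\ref{thm:affine}). In affine type $A$ this was conjectured over $\C$, away from roots of unity, in \cite[3.8.8]{DDF}. It was recently proved by Fu and Hu \cite{FH} over fields of characteristic zero when $q$ is not a root of unity, and by Fu \cite{Fu} over unique factorization domains when $q=1$. Our proof shares with \cite{FH} the principle that the question is decided in codimension one.

The results in type $D$ and in affine types are formulated for Schur algebras. Finite exceptional types are not treated.

\subsection{}
Several special cases and ideas have earlier sources. For $r=0$ the Main Theorem consists of the results of \cite{DPS,Ha} together with the basis of \cite{RSS}; see also \cite{BDM}. For $q=1$ and $p^2=-1$, the surjectivity is Vust's theorem for a matrix of square zero \cite{KP,Do}. For $m\le1$ the admissible elements were counted by Egge \cite{Eg}. Pattern-avoiding bases for quotients of $\Hk_R$, related to our case $r=1$, were found by Poulain d'Andecy and Zaimi \cite{PZ}. The degeneration in Section~\ref{sec:dc} is modelled on Popov's horospherical contraction \cite{Po}; compare the good filtrations of symmetric spaces in \cite{BS}.

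\smallskip
Notations: $[a,b]$ is an interval of integers, $[\pm d]=[-d,d]\setminus\{0\}$, and $\A=\Z[p^{\pm1},q^{\pm1}]$. The letter $R$ denotes a commutative $\A$-algebra, and $\Hk_R$, $\T_R$ denote base changes.

\section{The tensor space and the two actions}
\label{sec:tensor}

This section fixes conventions, which are those of \cite{SW}, and defines the algebra $\Sc_R$.

\subsection{The Hecke algebra}
The group $W=W_d$ consists of the permutations $w$ of $[\pm d]$ with $w(-x)=-w(x)$. Its simple reflections are $s_0=(-1,1)$ and $s_i=(i,i+1)(-i,-i-1)$ for $1\le i<d$. We write $\ell$ for the length and $<$ for the Bruhat order. The Hecke algebra $\Hk=\Hk_d$ has an $\A$-basis $\{H_w\}$, and its generators $H_i=H_{s_i}$ satisfy
\[
(H_0-p)(H_0+p^{-1})=0,\qquad (H_i-q)(H_i+q^{-1})=0\quad(i\ge1).
\]
For $n\le d$ we have $\Sym_n\subset W_n\subset W_d$ and $\Hk_n\subset\Hk_d$. Set
\[
X_1=H_0,\qquad X_{j+1}=H_jX_jH_j,\qquad y_n=\sum_{u\in\Sym_n}(-q)^{-\ell(u)}H_u .
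\]
The $X_j$ commute, and symmetric polynomials in $X_1,\dots,X_n$ are central in $\Hk_n$. We have $y_nH_i=-q^{-1}y_n$ for $1\le i<n$.

\subsection{The tensor space}
Let $\I=\{\frac{1-N}2,\frac{3-N}2,\dots,\frac{N-1}2\}$ be the set of \emph{letters}. The $m$ letters with $|a|<m/2$ are \emph{black}, and the other $2r$ are \emph{white}. Put $a^*=a$ if $a$ is black and $a^*=-a$ if $a$ is white. A word $\ba=(a_1,\dots,a_d)$ is regarded as a function on $[\pm d]$ via $a_{-x}=a_x^*$. The group $W$ acts on words by $(\ba w)_x=a_{w(x)}$.

Let $V$ be the free $\A$-module with basis $\{v_a\}_{a\in\I}$. Then $\T=V^{\otimes d}$ has a basis $\{v_\ba\}$ indexed by words. It is a right $\Hk$-module via
\begin{align*}
v_\ba H_i&=\begin{cases}
v_{\ba s_i},& a_i>a_{i+1};\\
qv_\ba,& a_i=a_{i+1};\\
v_{\ba s_i}+(q-q^{-1})v_\ba,& a_i<a_{i+1},
\end{cases}\qquad (i\ge1)\\
v_\ba H_0&=\begin{cases}
v_{\ba s_0},& a_1\text{ negative white};\\
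pv_\ba,& a_1\text{ black};\\
v_{\ba s_0}+(p-p^{-1})v_\ba,& a_1\text{ positive white}.
\end{cases}
\end{align*}
In all cases $v_\ba H_i\in v_{\ba s_i}+\A v_\ba$. Hence
\begin{equation}\label{eq:tri}
v_\ba H_y\in v_{\ba y}+\sum_{u<y}\A v_{\ba u}\qquad(y\in W).
\end{equation}

For a $W$-orbit $\la$ of words, let $\T_\la$ be its span and $1_\la$ the projection onto $\T_\la$. The orbit contains a unique weakly decreasing word $\ba$ without positive white letters, its \emph{base word}. We have $\T_\la=v_\ba\Hk$.

The \emph{weight} of $v_\ba$ is the element of $\Z^\I$ recording the multiplicities of $a_1,\dots,a_d$, and its \emph{degree} is $a_1+\dots+a_d$. Both gradings pass to $\End_R(\T_R)$. For a subspace $E$ of operators over a field, $\gr E$ denotes the span of the top-degree components of its elements. Thus $\dim\gr E=\dim E$, and $\gr E$ is an algebra if $E$ is.

\subsection{Divided powers}
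The nodes of $\mathbf U=\mathbf U_q(\mathfrak{gl}_N)$ are the numbers $i$ with $i\pm\frac12\in\I$. A node is black if both letters $i\pm\frac12$ are black, and white otherwise. The generators act by
\[
F_iv_a=\delta_{a,i-\frac12}v_{a+1},\qquad E_iv_a=\delta_{a,i+\frac12}v_{a-1},\qquad K_iv_a=q^{\delta_{a,i-1/2}-\delta_{a,i+1/2}}v_a.
\]
We use the coproduct $\Delta E_i=E_i\otimes1+K_i\otimes E_i$, $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$ of \cite{Lu93}. Lusztig's integral form preserves $\T$, and commutes with $H_1,\dots,H_{d-1}$. Its elements $F_i^{(l)}=F_i^l/[l]!$ and $E_i^{(l)}=E_i^l/[l]!$ have degrees $l$ and $-l$.

Let $T_{w_\bullet}$ be Lusztig's automorphism attached to the longest element of the Weyl group of the black nodes. Set
\[
B_i=\begin{cases}
F_i,& i\text{ black};\\
F_i+\varsigma_iT_{w_\bullet}(E_{-i})K_i^{-1},& i\ne0\text{ white};\\
F_0+q^{-1}E_0K_0^{-1}+\frac{p-p^{-1}}{q-q^{-1}}K_0^{-1},& i=0\text{ white (that is, } m=0).
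\end{cases}
\]
For suitable $\varsigma_i\in\pm p^\Z q^\Z$, all the $B_i$, and the $E_j$ with $j$ black, commute with $\Hk$ on $\Q(p,q)\otimes\T$; see \cite[Theorem B]{SW} and \cite{BWW}. Indeed, the first tensor factors of $\Delta B_i-B_i\otimes K_i^{-1}$ are polynomials in $K_{-i}K_i^{-1}$ and the black $E_j,K_j^{\pm1}$ \cite[Proposition 5.2]{Ko}. So commutation with $H_0$ reduces to the case $d=1$, which determines $\varsigma_i$.

\begin{lem}\label{lem:div}
For each node $i$ and each $l\ge1$ there is an operator $B_i^{(l)}\in\End_\Hk(\T)$ such that $B_i^{(l)}-F_i^{(l)}$ is a sum of operators of degree less than $l$.
\end{lem}

\begin{proof}
For black $i$ take $F_i^{(l)}$. For white $i\ne0$ take $B_i^l/[l]!$. In this case $Y=B_i-F_i$ has negative degree. It satisfies $YF_i=q^2F_iY$, because $T_{w_\bullet}(E_{-i})$ is a polynomial in the $E_j$ with $j\neq i$. Therefore
\[
B_i^l/[l]!=\sum_j q^{j(l-j)}F_i^{(l-j)}\,Y^j/[j]!.
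\]
Here $Y^j/[j]!$ is a unit multiple of $T_{w_\bullet}(E_{-i}^{(j)})K_i^{-j}$, so it preserves $\T$.

Finally let $m=0$ and $i=0$. Let $\ba$ be the base word of $\la$. Since $E_0v_\ba=0$, the vector $B_0F_0^{(j)}v_\ba-[j+1]F_0^{(j+1)}v_\ba$ is a combination of $F_0^{(j)}v_\ba$ and $F_0^{(j-1)}v_\ba$. Hence there is a polynomial $P_\la$ over $\Q(p,q)$, of degree $l$ and leading coefficient $1/[l]!$, with $P_\la(B_0)v_\ba=F_0^{(l)}v_\ba\in\T$. As $P_\la(B_0)$ commutes with $\Hk$, it maps $\T_\la=v_\ba\Hk$ into $\T$. Take $B_0^{(l)}=\sum_\la P_\la(B_0)1_\la$.
\end{proof}

We define $\Sc_R$ to be the $R$-subalgebra of $\End_R(\T_R)$ generated by the $1_\la$, the $B_i^{(l)}$ just constructed, and the $E_j^{(l)}$ with $j$ black. It commutes with $\Hk_R$.

\section{The annihilator of the tensor space}
\label{sec:ann}

We now find a basis for the image of $\Hk_R$ in $\End_R(\T_R)$, and generators for the kernel.

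\subsection{Leading terms}
Define a total order on $W$ as follows: $u\prec w$ if $u(j)>w(j)$ for the largest $j$ with $u(j)\ne w(j)$. An element of $\Hk$ has \emph{leading term} $w$ if it lies in $cH_w+\sum_{u\prec w}\A H_u$ for some unit $c$. Part (c) below is well known; see \cite{Dy}.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item[(a)] If $u<w$, then $u\prec w$.
\item[(b)] Let $[\pm d]$ be partitioned into subsets $C$ which are permuted by $x\mapsto-x$. If $w$ is increasing (respectively, decreasing) on each $C$, then $w$ is the $\prec$-least (respectively, greatest) element of $\{u\in W\mid u(C)=w(C)\text{ for all }C\}$.
\item[(c)] For $x,y\in W$, the element $H_xH_y^{-1}$ has leading term $xy^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Bruhat order is generated by the relations $u<ut$, where $t$ is a reflection exchanging $i$ and $j$ with $-j\le i<j$ and $u(i)<u(j)$. The largest place where $u$ and $ut$ differ is $j$, and $ut(j)<u(j)$.

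(b) Let $u\neq w$ be in this set, let $j$ be the largest place where they differ, and let $j\in C$. Then $u$ and $w$ map $C\cap[-j,j]$ onto the same set. Its largest (respectively, smallest) element is $w(j)$.

(c) Let $xy^{-1}=s_{i_1}\cdots s_{i_k}$ be reduced. We always have $H_{s_iu}=H_i^{\pm1}H_u$, and so $H_xH_y^{-1}=H_{i_1}^{\pm1}\cdots H_{i_k}^{\pm1}$. Now use $H_i^{-1}\in H_i+\A$ and (a).
\end{proof}

\subsection{Linear independence}

\begin{lem}\label{lem:color}
If $w$ is admissible, there is a word $\bb$ such that $w$ is increasing on each fiber of $\bb:[\pm d]\to\I$.
\end{lem}

\begin{proof}
Let $h(x)$ be the largest size of a chain with least element $x$. Then $w$ is increasing on each level set of $h$. The negative of a chain is a chain, so (A1) gives $h(x)+h(-x)\le N+1$.

Let $c_1,\dots,c_r$ be the positive white letters and $c_{r+1},\dots,c_{r+m}$ the black ones. For $x>0$ set
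\[
b_x=\begin{cases}-c_{h(-x)},&\text{if }h(-x)\le r<h(x);\\ c_{h(x)},&\text{otherwise.}\end{cases}
\]
This makes sense, because $h(-x)>r$ implies $h(x)\le r+m$.

For $j\le r$, the fiber of $c_j$ lies in a level set of $h$, and the fiber of $-c_j$ is its negative. For $j>r$, the fiber of $c_j$ is $C\cup-C$, where $C\subset[1,d]$ and $h=j$ on $C$. By (A2), $w$ is positive on $C$. So $w$ is increasing on $C\cup-C$.
\end{proof}

\begin{prop}\label{prop:indep}
The operators $H_w$ on $\T_R$, for $w$ admissible, are linearly independent over $R$.
\end{prop}

\begin{proof}
Let $w$ be admissible. Take $\bb$ as in Lemma~\ref{lem:color} and put $\ba=\bb w^{-1}$. By Lemma~\ref{lem:order}(b), $w$ is the $\prec$-least $u$ with $\ba u=\bb$. By \eqref{eq:tri} and Lemma~\ref{lem:order}(a), the coefficient of $v_\bb$ in $v_\ba H_y$ is $0$ for $y\prec w$ and $1$ for $y=w$. Hence $w$ cannot be the greatest element occurring in a linear relation.
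\end{proof}

\subsection{The elements $\rho_k$}
\label{sec:rho}
Put $n_k=N+1-k$ for $0\le k\le r$, and $n_{r+1}=r+1$. We define $\rho_k\in\Hk_{n_k}$ by
\begin{align*}
\rho_k&=y_{n_k}\cdot[z^k]\,\frac{\prod_{j=1}^{n_k}(1-X_jz)}{\prod_{j=0}^{r+m-k}(1-pq^{-2j}z)\,\prod_{j=0}^{r-k}(1+p^{-1}q^{-2j}z)}\qquad(0\le k\le r),\\
\rho_{r+1}&=y_{r+1}\prod_{j=1}^{r+1}(p-X_j),
\end{align*}
where $[z^k]$ extracts a coefficient of a power series. For example, $\rho_0=y_{N+1}$. Let $\mathcal I$ be the two-sided ideal of $\Hk$ generated by the $\rho_k$ with $n_k\le d$.

\begin{lem}\label{lem:kill}
The ideal $\mathcal I$ annihilates $\T$.
\end{lem}

\begin{proof}
Let $n=n_k$. It suffices to show that $\rho_k$ kills $V^{\otimes n}$ over $\Q(p,q)$. There $\Hk_n$ is split semisimple, with simple modules $S^{\alpha,\beta}$ indexed by bipartitions. A symmetric polynomial in the $X_j$ acts on $S^{\alpha,\beta}$ by its value at the numbers $pq^{2c}$ and $-p^{-1}q^{2c}$, where $c$ runs over the contents of the boxes of $\alpha$ and $\beta$, respectively \cite{AK}.

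By Tits' deformation theorem, multiplicities may be computed at $p=q=1$. There $H_0$ has eigenspaces of dimensions $r+m$ and $r$ in $V$. So if $S^{\alpha,\beta}$ occurs in $V^{\otimes n}$, then $\alpha$ has at most $r+m$ rows and $\beta$ has at most $r$ rows. Also, $y_n$ kills $S^{\alpha,\beta}$ unless the restriction to $\Sym_n$ contains the sign representation, which forces $\alpha$ and $\beta$ to be columns.

It remains to consider $\alpha=(1^a)$ and $\beta=(1^b)$, with $a+b=n$, $a\le r+m$ and $b\le r$. The $X_j$ are then evaluated at $pq^{-2j}$ ($0\le j<a$) and $-p^{-1}q^{-2j}$ ($0\le j<b$). If $k=r+1$, then $a\ge1$, so $\prod(p-X_j)$ acts as zero. If $k\le r$, then $a\ge r+m+1-k$ and $b\ge r+1-k$. The denominator in $\rho_k$ therefore divides the numerator. The quotient has degree $n-(N+2-2k)=k-1$, so its coefficient of $z^k$ vanishes.
\end{proof}

\begin{lem}\label{lem:top}
Let $n=n_k$ and $l=n-k$, and let $t\in W_n$ change the signs of $l+1,\dots,n$. Then $\rho_k=c\,y_lH_t+\rho'$, where $c$ is a unit and $\rho'$ is a combination of the $H_u$ with $u\in W_n\setminus W_lt$.
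\end{lem}

\begin{proof}
For $J\subset[1,n]$, let $t_J$ change the signs of the elements of $J$. We have $\ell(t_J)=\sum_{j\in J}(2j-1)$, and therefore $\prod_{j\in J}X_j=H_{t_J}$. Thus $\rho_k$ is a combination of the $y_nH_{t_J}$ with $|J|\le k$, and those with $|J|=k$ have coefficient $(-1)^k$.

Now $y_nH_{t_J}$ is a unit multiple of $\sum_{u\in\Sym_nt_J}(-q)^{-\ell(u)}H_u$. The coset $\Sym_nt_J$ consists of the $u\in W_n$ with $\{j>0\mid u(j)<0\}=J$. For $|J|\le k$ it meets $W_lt$ only if $t_J=t$, and then the intersection is $\Sym_lt$. Finally, $\ell(ut)=\ell(u)+\ell(t)$ for $u\in W_l$.
\end{proof}

\begin{prop}\label{prop:lead}
Every non-admissible $w\in W$ is the leading term of an element of $\mathcal I$.
\end{prop}

\begin{proof}
(1) We first find $k\in[0,r+1]$ and a chain $(-Z)\cup D\cup Z$ such that
\[
Z\subset[1,d],\quad |Z|=k,\quad |D|=n_k-k,\quad D\cap-D=\emptyset,
\]
and $D$ lies between $-Z$ and $Z$. If (A2) fails, take for $Z$ a chain of size $r+1$ violating it, and $D=\emptyset$.

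Otherwise (A2) holds and there is a chain $C$ of size $N+1$. If $C\cap-C=\emptyset$, take $Z=\emptyset$ and $D=C$. If not, let $z$ be the least positive element of $C\cap-C$. Let $Z$ be the larger of the two chains $C\cap[z,d]$ and $(-C)\cap[z,d]$; both begin with $z$. Put $D'=\{x\in C\mid |x|<z\}$. Then $(-Z)\cup D'\cup Z$ is a chain of size at least $N+1$, and $D'\cap-D'=\emptyset$. Since $w(z)<w(-z)$, the values of $w$ on $Z$ are negative, and (A2) gives $k=|Z|\le r$. Take $D\subset D'$ of size $N+1-2k$.

\smallskip
(2) Put $n=n_k$ and $l=n-k$. Choose $\eta\in W$ mapping $[1,n]$ increasingly onto $\{|x|:x\in D\cup Z\}$. Let $\eta'\in W$ map $[1,n]$ increasingly onto $\{|w(x)|:x\in D\cup Z\}$ and agree with $w\eta$ on $[n+1,d]$. Then $w=\eta'w'\eta^{-1}$ with $w'\in W_n$.

The map $u\mapsto\eta'u\eta^{-1}$ on $W_n$ preserves $\prec$, because $\eta$ and $\eta'$ are increasing on $[\pm n]$. Also $\eta'$ is the shortest element of $\eta'W_n$. So by Lemma~\ref{lem:order}(c), $H_{\eta'}H_uH_\eta^{-1}=H_{\eta'u}H_\eta^{-1}$ has leading term $\eta'u\eta^{-1}$ for each $u\in W_n$. It thus suffices to find an element of $\Hk_n\rho_k\Hk_n$ with leading term $w'$.

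\smallskip
(3) By (1), $w'=\sigma t$, where $t$ is as in Lemma~\ref{lem:top} and $\sigma\in W_l$ is decreasing on $D_0=\eta^{-1}(D)$. Note that $[\pm l]=D_0\sqcup-D_0$. Let $\epsilon,\epsilon'\in W_l$ map $[1,l]$ increasingly onto $D_0$ and $\sigma(D_0)$, respectively. Then $\epsilon'$ is the shortest element of $\epsilon'\Sym_l$, and
\[
\epsilon'\Sym_l\epsilon^{-1}=\{u\in W_l\mid u(D_0)=\sigma(D_0)\}.
\]
By Lemma~\ref{lem:order}(b,c), the element $H_{\epsilon'}y_lH_\epsilon^{-1}$ has leading term $\sigma$.

The element $t$ centralizes $W_l$, and $H_uH_t=H_{ut}=H_tH_u$ for $u\in W_l$. The set $W_lt$ is a double coset of $W_l$, and it consists of the $\prec$-greatest elements of $W_n$. By Lemma~\ref{lem:top}, $H_{\epsilon'}\rho_kH_\epsilon^{-1}$ is therefore $c\,(H_{\epsilon'}y_lH_\epsilon^{-1})H_t$ plus a combination of the $H_u$ with $u\in W_n\setminus W_lt$. Its leading term is $\sigma t=w'$.
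\end{proof}

\subsection{A basis of the image}

\begin{thm}\label{thm:ann}
For every $R$, the annihilator of $\T_R$ in $\Hk_R$ is generated by the $\rho_k$ with $n_k\le d$. The image of $\Hk_R$ in $\End_R(\T_R)$ is free over $R$, with basis $\{H_w\mid w\text{ admissible}\}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lead} and induction on $\prec$, the admissible $H_w$ span $\Hk_R/\mathcal I\Hk_R$. Now apply Lemma~\ref{lem:kill} and Proposition~\ref{prop:indep}.
\end{proof}

In particular, for $R\ne0$ the action is faithful exactly when $d\le r$.

\begin{rem}
None of $\rho_0,\dots,\rho_r$ can be omitted in general. Take $R=\C$, $q=1$ and $p^2=-1$. Then $\Hk_R$ is graded, with $\Sym_d$ in degree $0$ and $X_j-p$ in degree $1$. Up to sign, $\rho_k$ is $y_{n_k}$ times the $k$th elementary symmetric polynomial in the $X_j-p$. It is nonzero of degree $k$. For $d=n_k$, all other generators present have larger degree.
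\end{rem}

\section{The double centralizer property in type $B/C$}
\label{sec:dc}

The two centralizers are computed first over a field $\Bbbk$, which is an arbitrary $\A$-algebra, and then over every ring.

\subsection{The centralizer of $\Sc_\Bbbk$}
Call $\nu\in\Z^\I$ \emph{spherical} if $\nu_a=0$ for black $a$ and $\nu_{-a}=-\nu_a$ for white $a$. Let $m_\nu$ be the multiplicity in $V_\C^{\otimes d}\otimes(V_\C^*)^{\otimes d}$ of the simple $GL_N(\C)$-module $L(\nu)$, with $m_\nu=0$ if $\nu$ is not dominant. Here $\C$ is an $\A$-algebra via $p=q=1$.

\begin{lem}\label{lem:upper}
We have $\dim\End_{\Sc_\Bbbk}(\T_\Bbbk)\le\sum_{\nu\text{ spherical}}m_\nu$.
\end{lem}

\begin{proof}
Let $E$ be the space of operators on $\T_\Bbbk$ commuting with all $F_i^{(l)}$ and all $1_\la$. By Lemma~\ref{lem:div}, $\gr\End_{\Sc_\Bbbk}(\T_\Bbbk)\subset E$. The space $E$ is graded by weight. Its weights are spherical, since the weights of two words in one orbit differ by a spherical weight.

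Let $\mathsf S$ be the antipode. Make $\T^*$ a module over Lusztig's integral form by $(u\xi)(x)=\xi(\mathsf S^{-1}(u)x)$, and put $M=\T\otimes\T^*$. An operator $f\in E$ defines a functional $\phi_f(x\otimes\xi)=\xi(fx)$ on $M_\Bbbk$. For $u=F_i^{(l)}$ with $l\ge1$, the first tensor factors $u_{(1)}$ of $\Delta u$ are divided powers of $F_i$, so they commute with $f$. Hence
\[
\phi_f\big(u(x\otimes\xi)\big)=\sum\xi\big(\mathsf S^{-1}(u_{(2)})\,u_{(1)}fx\big)=0.
\]
Thus the part of $E$ of weight $-\nu$ embeds in the dual of the $\nu$-weight space of
\[
\overline M=M_\Bbbk\Big/\sum_{i,\ l\ge1}F_i^{(l)}M_\Bbbk.
\]

The module $M$ is a tensor product of copies of the Weyl modules $V$ and $V^*$. By the theory of based modules \cite[27.1.7, 27.3.2, 27.3.6]{Lu93}, such a tensor product has a filtration by integral Weyl modules. The one of highest weight $\nu$ occurs $m_\nu$ times, by comparison of characters. A Weyl module is generated by its highest weight vector under the $F_i^{(l)}$, and the construction $M\mapsto\overline M$ is right exact. Therefore $\dim\overline M_\nu\le m_\nu$.
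\end{proof}

\begin{lem}\label{lem:count}
The sum $\sum_{\nu\text{ spherical}}m_\nu$ is at most the number of admissible elements.
\end{lem}

\begin{proof}
Let $\kappa$ be the involution $v_a\mapsto v_{a^*}$ of $V_\C$, and let $G$ be its centralizer in $GL(V_\C)$. The algebra $\End_W(\T_\C)=(\End_\kappa(V_\C)^{\otimes d})^{\Sym_d}$ is spanned by the $g^{\otimes d}$ with $g\in G$. Since $\C W$ is semisimple, $\End_G(\T_\C)$ is the image of $\C W$. By Theorem~\ref{thm:ann}, its dimension is the number of admissible elements.

It now suffices to show that $L(\nu)$ has a nonzero $G$-invariant functional when $\nu$ is spherical and dominant. Such a $\nu$ is a sum of weights $\varpi_j=(1^j,0^{N-2j},(-1)^j)$ with $j\le r$. The module $\End(\Lambda^jV_\C)$ has a highest weight vector of weight $\varpi_j$, namely the matrix unit sending the wedge of the last $j$ basis vectors to the wedge of the first $j$. The $G$-invariant functional $u\mapsto\operatorname{tr}(\Lambda^j\kappa\circ u)$ takes the value $\pm1$ on it. The tensor product of these vectors generates a copy of $L(\nu)$, on which the tensor product of the functionals is nonzero.
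\end{proof}

Lemmas~\ref{lem:upper} and \ref{lem:count} together with Proposition~\ref{prop:indep} give the following.

\begin{prop}\label{prop:field1}
The algebra $\End_{\Sc_\Bbbk}(\T_\Bbbk)$ is the image of $\Hk_\Bbbk$.
\end{prop}

\subsection{The centralizer of $\Hk_\Bbbk$}

\begin{prop}\label{prop:field2}
We have $\End_{\Hk_\Bbbk}(\T_\Bbbk)=\Sc_\Bbbk$.
\end{prop}

\begin{proof}
Let $\delta$ be the number of monomials of degree $d$ in $(r+m)^2+r^2$ variables. We show that $\dim\End_{\Hk_\Bbbk}(\T_\Bbbk)\le\delta\le\dim\Sc_\Bbbk$.

(1) An $\Hk_\Bbbk$-endomorphism is determined by its values $x$ on the $v_\ba$, for $\ba$ a base word. Suppose $\ba$ has $e$ black letters; they occupy the first $e$ places. Let $\bar x$ be the top-degree component of $x$. Then $\bar xH_i=q\bar x$ whenever $a_i=a_{i+1}$.

We claim that no word in $\bar x$ has a negative white letter in its first $e$ places. Let $e\ge1$, and let $h$ run over the subalgebra generated by $H_1,\dots,H_{e-1}$. We have $xh(H_0-p)=0$. The kernel of $H_0-p$ on $V_\Bbbk$ is spanned by the $v_c$ with $c$ black and the $v_c+p^{-1}v_{-c}$ with $c$ positive white. As $h$ preserves degrees, no word in $\bar xh$ begins with a negative white letter. Suppose that some word $\bb$ in some $\bar xh$ has a negative white letter at a place $j\le e$, and take $j$ minimal. Then $j>1$ and $\bb s_{j-1}$ does not occur in $\bar xh$. So it occurs in $\bar xhH_{j-1}$, contradicting minimality. This proves the claim.

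Thus $\bar x$ lies in a tensor product of spaces of $q$-symmetric tensors. There is one on $r+m$ letters for each black letter of $\I$, and one on $N$ letters for each negative white letter of $\I$. Summing the dimensions over $\ba$ gives the number of monomials of degree $d$ in $m(r+m)+rN$ variables, which is $\delta$.

(2) By Lemma~\ref{lem:div}, the algebra $\gr\Sc_\Bbbk$ contains all $1_\la$ and $F_i^{(l)}$, and the $E_j^{(l)}$ with $j$ black. We use the monomials of \cite[3.9, 5.5]{BLM}. To each $\I\times\I$ matrix $A$ with nonnegative integer entries and zero diagonal is attached a monomial $u_A$ in divided powers. It involves $E_i$ only if $A_{ab}\neq0$ for some $a<i<b$. Let $\co(A)$ be the vector of column sums. On the weight space $\nu$, the operator $u_A$ is a unit multiple of the standard basis element $[A+\operatorname{diag}(\nu-\co(A))]$ of the $q$-Schur algebra of type $A$, plus standard basis elements whose off-diagonal parts are smaller than $A$ in the order of \cite[3.5]{BLM}. The first term is absent unless $\nu\ge\co(A)$ entrywise.

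Consider the pairs $(A,\la)$ such that the upper triangular part of $A$ is supported on pairs of black letters, and $\la$ contains a word of weight $\nu\ge\co(A)$. The elements $u_A1_\la$ lie in $\gr\Sc_\Bbbk$. They are linearly independent: given a relation, take a term with $A$ maximal and restrict to such a weight space $\nu$. A pair $(A,\la)$ amounts to $A$ together with the $W$-orbit of the words of weight $\nu-\co(A)$. So the pairs correspond to the monomials of degree $d$ in $\binom N2+\binom m2+(r+m)=(r+m)^2+r^2$ variables.
\end{proof}

\subsection{Arbitrary rings}

\begin{thm}\label{thm:main}
For every commutative $\A$-algebra $R$ and all $r,m,d$, we have
\[
\End_{\Hk_R}(\T_R)=\Sc_R,\qquad \End_{\Sc_R}(\T_R)=\bigoplus_{w\text{ admissible}}R\,H_w .
\]
In particular, $\Hk_R$ maps onto $\End_{\Sc_R}(\T_R)^{\mathrm{op}}$.
\end{thm}

\begin{proof}
A complex $M_1\to M_2\to M_3$ of finite free $\A$-modules which is exact over every field is exact over every $R$. To see this, localize $\A$ at a maximal ideal. Write $M_2=M'\oplus M''$, where $M'$ lies in the image of $M_1$ and reduces onto that image over the residue field. The map $M''\to M_3$ is injective over the residue field, hence split injective. So the kernel over $R$ is $R\otimes M'$.

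Put $E=\End_\A(\T)$, and let $b_1,\dots,b_k$ span the $\A$-module $\Sc_\A$. Consider the complexes
\[
\Hk\longrightarrow E\longrightarrow E^k,\qquad \A^k\longrightarrow E\longrightarrow E^d.
\]
In the first, the second map takes commutators with the $b_j$. In the second, the first map is given by the $b_j$ and the second takes commutators with $H_0,\dots,H_{d-1}$. By Propositions~\ref{prop:field1} and \ref{prop:field2}, both are exact over every field, and hence over $R$. The basis is given by Theorem~\ref{thm:ann}.
\end{proof}

Now specialize to $p=q=v$ and $r=n$. Reverse the words and rescale the standard bases by powers of $v$. Then $\T$ becomes the convolution module $\mathbf T_d$ of \cite{BKLW} if $m=1$, and $\mathbf T_d^\imath$ if $m=0$. By \cite[\S4.6, \S6.3, \S A.5]{BKLW}, the algebras $\mathbf K^\jmath$ and $\mathbf K^\imath$ map onto the centralizers of the Hecke algebra over $\Z[v,v^{-1}]$. Theorem~\ref{thm:main} therefore yields the integral form of the geometric duality.

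\begin{cor}
For every commutative $\Z[v,v^{-1}]$-algebra $R$ and all $n,d$, the actions of $R\otimes\mathbf K^\jmath$ and the Hecke algebra of type $B_d$ on $R\otimes\mathbf T_d$ form double centralizers. The centralizer of $R\otimes\mathbf K^\jmath$ has a basis $\{T_w\}$, where $w$ has no chain of size $2n+2$. The same holds for $\mathbf K^\imath$ and $\mathbf T^\imath_d$, with $2n+1$ in place of $2n+2$.
\end{cor}

\section{The duality in type $D$}
\label{sec:D}

In this section $p=1$ in $R$, $m\le1$, $r\geq1$ and $d\ge2$. Since $H_0^2=1$, the algebra $\Hk_R$ is $\Z/2$-graded, with $H_0$ odd and the other $H_i$ even. Its even part $\Hk_R^D$ is the Hecke algebra of type $D_d$. The restriction of $\T_R$ to $\Hk_R^D$ is the tensor space of type $D$; cf.\ \cite{ES,FL}. Put $\Sc^D_R=\End_{\Hk_R^D}(\T_R)$.

\begin{thm}\label{thm:D}
The algebra $\End_{\Sc_R^D}(\T_R)$ is the image of $\Hk_R^D$.
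\end{thm}

\begin{proof}
Let $f$ commute with $\Sc_R^D\supset\Sc_R$. By Theorem~\ref{thm:main}, $f$ is the action of some $h_0+h_1$, with $h_0$ even and $h_1$ odd. We must show that $h_1$ acts as an even element.

Let $\T'\subset\T_R$ be spanned by the words without black letters. It is the tensor space for $(r,0)$, and it is a graded $\Hk_R$-module for the parity of the number of positive letters. The projection of $\T_R$ onto the even part of $\T'$ lies in $\Sc_R^D$, so it commutes with $h_1$. Since $h_1$ is odd, $\T'h_1=0$. This settles the case $m=0$.

Let $m=1$. For $0\le k\le r$ put $n=2r+1-k$, and define $\gamma_{k,j}\in\Hk_n$ by
\[
\sum_j\gamma_{k,j}z^j=y_n\,\frac{\prod_{j=1}^n(1-X_jz)}{\prod_{j=0}^{r-k}(1-q^{-4j}z^2)}.
\]
Each $X_j$ is odd, so $\gamma_{k,j}$ has the parity of $j$. The elements $\rho_k$ for $(r,0)$ are $\gamma_{k,k}$ for $k\le r$, and $\rho_{r+1}=\gamma_{r,r+1}+\gamma_{r,r}$. By Theorem~\ref{thm:ann}, $h_1$ is therefore a sum of odd elements $a\gamma b$, with $a,b$ homogeneous and $\gamma$ one of the $\gamma_{k,k}$ or $\gamma_{r,r+1}$.

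On the other hand, for $0\le k\le r$ the element $\rho_{k+1}$ for $(r,1)$ equals
\[
\gamma_{k,k+1}+q^{-2(r-k)}\gamma_{k,k},
\]
and it kills $\T_R$. So each $\gamma$ above acts on $\T_R$ as an element of the opposite parity. Hence so does $h_1$.
\end{proof}

\section{The duality in affine types}
\label{sec:affine}

Here we show that a single suitable summand of an affine tensor space forces the double centralizer property.

\subsection{The setup}
Fix a root datum with lattice $\Lambda$, reduced irreducible root system $\Phi$, Weyl group $W_0$ and simple reflections $S_0$. Let $\widehat\Hk$ be its affine Hecke algebra over a commutative ring $R$, with arbitrary invertible parameters. Put $P=R[\Lambda]$. A \emph{binomial of direction} $\gamma$ is an element $e^\la-ce^\mu$ with $c\in R^\times$ and $0\ne\la-\mu\in\Q\gamma$. A \emph{binomial product} is a product of binomials and a monomial with unit coefficient. It is not a zero divisor in $P$.

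We recall the Bernstein presentation; see \cite[\S3, \S5]{Lu89}, and \cite[Chapter 4]{Ma} for independent parameters. The algebra $\widehat\Hk$ is free as a left and as a right $P$-module on $\{H_w\}_{w\in W_0}$, and $P^{W_0}$ is central. If $R$ is the ring of Laurent polynomials over $\Z$ in the parameters, then $\widehat\Hk\subset\operatorname{Frac}(P)\rtimes W_0$. In that case, for the reflection $s$ in a simple root $\alpha$,
\begin{equation}\label{eq:bern}
H_s=d_s^{-1}(a_s+b_s\,s),
\end{equation}
where $a_s\in P$, and $b_s,d_s$ are binomial products of direction $\alpha$.

For $J\subset S_0$, let $W_J$ and $\Phi_J$ be the corresponding subgroup and subsystem. Let $x_J=\sum_{w\in W_J}q_wH_w$ be the symmetrizer; the $q_w$ are monomials in the parameters.

\begin{lem}\label{lem:binom}
Let $J\subsetneq S_0$. For every nonzero $\gamma\in\Q\Phi$, the ideal $\widehat\Hk x_J\widehat\Hk$ contains a binomial product with directions in $\Q\Phi$ and no factor of direction $\gamma$.
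\end{lem}

\begin{proof}
We may assume that $R$ is the ring of Laurent polynomials in the parameters. By \eqref{eq:bern}, $b_ss\in\widehat\Hk$. Multiplying along a reduced word, we obtain for each $w\in W_0$ a binomial product $g_w$ with $g_ww\in\widehat\Hk$. Its directions are the roots $\beta>0$ with $w^{-1}\beta<0$.

Let $w_J$ be the longest element of $W_J$, and write $x_J=\sum_{w\in W_J}c_ww$. By \eqref{eq:bern}, $c_{w_J}$ is a ratio of binomial products with directions in $\Phi_J$. For each $u\in W_J\setminus\{w_J\}$ choose $\la\in\Lambda$ with $u\la\ne w_J\la$. The operation $h\mapsto he^\la-e^{u\la}h$ preserves our ideal, and multiplies the coefficient of $w$ by $e^{w\la}-e^{u\la}$. Apply all these operations to $x_J$, clear denominators, and multiply on the right by $g_{w_J}w_J$. This gives a binomial product $g$ in the ideal, with directions in $\Q\Phi_J$.

Changing the sign of $\gamma$, we may assume it is not a positive multiple of a negative root. As $J\neq S_0$, there is a nonzero linear form $\omega$ on $\Q\Phi$ which vanishes on $\Phi_J$ and is nonnegative on positive roots. By irreducibility, the forms $w\omega$ span the dual space and sum to zero. So $(w\omega)(\gamma)>0$ for some $w$. The ideal contains
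\[
(g_ww)\,g\,(g_{w^{-1}}w^{-1})=g_w\cdot w(g)\cdot w(g_{w^{-1}}).
\]
The directions of $w(g)$ lie in the kernel of $w\omega$. Those of the other two factors are the roots $\beta>0$ with $w^{-1}\beta<0$, and these satisfy $(w\omega)(\beta)\le0$. None of them is proportional to $\gamma$.
\end{proof}

\subsection{The double centralizer property}

\begin{thm}\label{thm:affine}
Let $T$ be a finite direct sum of right ideals of $\widehat\Hk$, one of which is $x_J\widehat\Hk$ with $J\subsetneq S_0$. Put $S=\End_{\widehat\Hk}(T)$. Then $\widehat\Hk\to\End_S(T)^{\mathrm{op}}$ is an isomorphism.
\end{thm}

\begin{proof}
Put $\mathcal J=\widehat\Hk x_J\widehat\Hk$. By Lemma~\ref{lem:binom}, it contains a binomial product $g$ with directions in $\Q\Phi$. If $Th=0$, then $\mathcal Jh=0$, so $gh=0$ and $h=0$. Thus the action is faithful.

Let $f\in\End_S(T)$. We claim that for each $u\in\mathcal J$ there is $h_u\in\widehat\Hk$ with $f(tu)=th_u$ for all $t\in T$. We may assume $u=ax_Jb$. The map $f$ preserves the summand $x_J\widehat\Hk$. It also commutes with the homomorphism $x_J\widehat\Hk\to T$, $y\mapsto tay$. So $h_u=a\,f(x_Jb)$ works.

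For $g'\in\mathcal J\cap P$, computing $f(tg'g)=f(tgg')$ in two ways and using faithfulness gives
\begin{equation}\label{eq:cross}
g'h_g=gh_{g'}.
\end{equation}
Write $g=g_1\cdots g_k$ up to a unit, where $g_i$ collects the binomials of direction $\gamma_i$, and the $\gamma_i$ are pairwise non-proportional. Let $\delta$ generate $\Lambda\cap\Q\gamma_i$. We may take $g_i\in R[e^{\pm\delta}]$, and then $P/(g_i)$ is a ring of Laurent polynomials over $R[e^{\pm\delta}]/(g_i)$. In it, a binomial of any other direction has two distinct monomials with unit coefficients, so it is not a zero divisor.

Take $g'$ as in Lemma~\ref{lem:binom} for $\gamma_i$. Then \eqref{eq:cross} shows that $g_i$ divides the coordinates of $h_g$ in the left $P$-basis $\{H_w\}$. The $g_j$ with $j\ne i$ are not zero divisors modulo $g_i$, so $g$ divides these coordinates. Write $h_g=gh$.

We now have $f(t)=th$ for all $t\in Tg$. The element $z=\prod_{w\in W_0}w(g)$ is central and acts injectively on $T$, and $Tz\subset Tg$. Multiplication by $z$ belongs to $S$. Hence $f(t)z=f(tz)=thz$, and $f(t)=th$ for all $t\in T$.
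\end{proof}

\begin{cor}
Let $d\ge2$. Over every commutative ring and for all invertible parameters, the affine Hecke algebra is the full centralizer of the affine $q$-Schur algebra on
\begin{enumerate}
\item[(a)] the affine tensor space of type $A$ of \cite{DDF}, for all ranks $n\ge2$;
\item[(b)] any tensor space of affine type $C$, as in \cite{FLW}, which has a summand induced from the trivial module of the Hecke algebra of $\Sym_d$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:affine} with $W_J=\Sym_1\times\Sym_{d-1}$ in (a), and with $W_J=\Sym_d$ in (b).
\end{proof}

The hypothesis $J\ne S_0$ cannot be dropped, since (a) fails for $n=1$ \cite{Fu}.

\end{document}
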